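\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}

\def\ei{e_{\infty}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}_p}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Exponents and Eventual Exponents in the Cohomology of Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every prime $p$ and every $n$, we construct a finite $p$-group which has
an element of order $p^n$ in its integral cohomology, although $p^2$
annihilates that cohomology in all sufficiently high degrees. Thus a conjecture
of A.~Adem, which J.~Pakianathan showed to fail by a factor of $p$ for odd $p$,
fails by an arbitrarily large factor at every prime. We use these groups to
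determine exactly which triples can occur as the exponent of a $p$-group, the
eventual exponent of its cohomology and the exponent of its cohomology.
\end{abstract}

\section{Introduction}

In what follows $p$ is a prime, all groups are finite, and $H^*(G)$ means
cohomology with integer coefficients. The order of $G$ annihilates $H^i(G)$
for $i>0$, so we may make the following definition.

\begin{defn}
The number $e(G)$ is the least positive integer which annihilates $H^i(G)$ for
all $i>0$. The eventual exponent $\ei(G)$ is the least positive integer which
annihilates $H^i(G)$ for all sufficiently large $i$.
\end{defn}

If $\exp(P)$ denotes the exponent of a $p$-group $P$, then
\begin{equation}
\exp(P) \mid \ei(P) \mid e(P)
\label{eq: chain}
\end{equation}
(see \cite{Pak}). At the bottom of the range the last two numbers agree (see
\cite{Adem} or \cite{Le}):

\begin{thm}[A. Adem]
A $p$-group $P$ with $\ei(P)=p$ is elementary abelian, and so has $e(P)=p$.
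\label{thm: adem}
\end{thm}

Adem conjectured that they always agree \cite[p.~438]{Lecture}, and H.-W.~Henn
raised the same question (see \cite{Le}).

\begin{conjecture}
Every $p$-group $P$ satisfies $\ei(P)=e(P)$.
\end{conjecture}

Pakianathan \cite{Pak} disproved this for odd $p$. Using a calculation made
with W.~Browder \cite{BrP} and a bound of I.~Leary \cite{Le}, he found a group
of order $p^6$ with $\ei=p^2$ and $e=p^3$. Pakianathan and N.~Rogers \cite{PR}
later showed that its elements of order $p^3$ persist to degrees which grow
with $p$. We know of no earlier counterexample with $p=2$, or with
$e/\ei>p$. In the positive direction, P.~Moravec \cite{Mor} has recently shown
that the exponent of $H^i(G)$ is bounded in terms of $\exp(G)$ and $i$.

One might still hope that $e(P)$ is bounded by some function of $\ei(P)$. Our
main result says that it is not. In fact the only restrictions on the three
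numbers are (\ref{eq: chain}), theorem~\ref{thm: adem}, and the fact that a
group of exponent $2$ is elementary abelian.

\begin{thm}
Let $p$ be any prime and let $1\le a\le b\le c$ be integers. There is a
$p$-group $P$ with
$$
\exp(P)=p^a,\qquad \ei(P)=p^b,\qquad e(P)=p^c
$$
if and only if either $a=b=c=1$, or $b\ge 2$ and $p^a\ne 2$. When $P$ exists,
it can be chosen of nilpotency class at most two.
\label{thm: main}
\end{thm}

Let $L$ be the group of upper unitriangular $3\times 3$ matrices over $\F$, and
let $q=\exp(L)$. Thus $q=p$ if $p$ is odd, while for $p=2$ the group $L$ is
dihedral of order $8$ and $q=4$. Most of the paper is spent proving the
following.

\begin{thm}
Let $k=p^N$ with $N\ge 1$. Some subgroup $G$ of a direct power of $L$ has an
element of order $p^{N+1}$ in $H^{2k(k+2)}(G)$.
\label{thm: example}
\end{thm}

The same construction shows that $L$ is not special in this respect.

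\begin{cor}
Let $K$ be a $p$-group. The numbers $e(P)$, for $P$ a subgroup of a direct
power of $K$, are bounded if and only if $K$ is abelian.
\label{cor: powers}
\end{cor}

Before building the groups, we deduce theorem~\ref{thm: main} from
theorem~\ref{thm: example}. We need some standard properties of the exponents.

\begin{pro}
Let $P$ and $P'$ be $p$-groups and let $Q\le P$.
\begin{enumerate}
\item[(a)] $\ei(Q)$ divides $\ei(P)$.
\item[(b)] $e(P)$ divides $[P:Q]\,e(Q)$.
\item[(c)] $e(P\times P')=\max\{e(P),e(P')\}$, and likewise for $\ei$.
\end{enumerate}
\label{pro: basic}
\end{pro}
\begin{proof}
Part (a) is Adem's observation that this follows from the finite generation of
$H^*(Q)$ over $H^*(P)$; see \cite{Le} or \cite{Pak}. Part (b) follows by
transfer, and part (c) from the K\"unneth formula.
\end{proof}

\begin{cor}
For each $c\ge 2$ there is a subgroup $G_c$ of a direct power of $L$ with
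$\ei(G_c)\mid p^2$ and $e(G_c)=p^c$.
\label{cor: exact}
\end{cor}
\begin{proof}
As $L$ has an elementary abelian subgroup of index $p$, we have
$e(L)\mid p^2$. By (c) and (a), every subgroup of a direct power of $L$ has
$\ei\mid p^2$. Theorem~\ref{thm: example} gives such a subgroup $G$ with
$e(G)\ge p^c$. Take a chain of subgroups from $1$ to $G$, each of index $p$ in
the next. By (b), the first member of the chain with $e\ge p^c$ has $e=p^c$.
\end{proof}

We also need groups of exponent $q$ with a prescribed value of $\ei=e$. These
come from a theorem of J.~Carlson \cite{Carlson}, which builds on work of
Browder \cite{Browder}. Neither it nor the lemma after it is claimed as new,
but we give the short proofs.

\begin{thm}[J. Carlson]
Let $P$ be a $p$-group and let $\xi_0,\dots,\xi_n\in H^*(P)$ be homogeneous of
positive even degree. If $H^*(P;\F)$ is a finitely generated module over the
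subalgebra generated by their reductions, then $|P|$ divides the product of the
orders of the $\xi_i$.
\label{thm: carlson}
\end{thm}
\begin{proof}
Let $K_i$ be a bounded complex of $\Z P$-lattices representing the cone of
$\xi_i$. For any such complex $X$, the long exact sequence in Tate cohomology
shows that the exponent of $\hat H^*(P;X)$ divides the order of $\xi_i$ times
the exponent of $\hat H^*(P;X\otimes K_i)$. Since $\hat H^0(P;\Z)=\Z/|P|$, it
is enough to show that $K=K_0\otimes\dots\otimes K_n$ has no Tate cohomology.
Now $H^*(P;K\otimes\F)$ is finitely generated over the $\xi_i$, which act
nilpotently, so it vanishes in high degrees. Therefore $K\otimes\F$ is
quasi-isomorphic to a bounded complex of free $\F P$-modules. So $p$ acts
invertibly on $\hat H^*(P;K)$, which must then be zero.
\end{proof}

\begin{lem}
Let $E_n$ be the central product of $n\ge1$ copies of $L$. Then $\exp(E_n)=q$
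and $\ei(E_n)=e(E_n)=p^{n+1}$.
\label{lem: extra}
\end{lem}
\begin{proof}
The group $E_n$ is extraspecial of order $p^{2n+1}$ and exponent $q$. It has an
elementary abelian subgroup of index $p^n$, so $e(E_n)\mid p^{n+1}$.

Let $Z$ be its center. Every maximal elementary abelian subgroup $A$ contains
$Z$, and $A/Z$ has rank at most $n$. By Noether normalization, the polynomial
algebra generated by $H^2(E_n/Z)$ has homogeneous elements $\xi_1,\dots,\xi_n$
of positive degree which restrict to a system of parameters for each $A/Z$ of
rank $n$, and have no common nontrivial zero on any
$(A/Z)\otimes\overline{\mathbb{F}}_p$. Their inflations to $E_n$ are killed by
$p$. Let $\xi_0$ be a power of the top Chern class of a faithful irreducible
representation, of degree so high that $\ei(E_n)\xi_0=0$. It restricts
nontrivially to $Z$, so $\xi_0,\dots,\xi_n$ have no common nontrivial zero on
any $A\otimes\overline{\mathbb{F}}_p$. By Quillen's theorem \cite{Quillen}, the
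variety of $H^*(E_n;\F)$ is the union of the images of these spaces. Hence
theorem~\ref{thm: carlson} applies, and gives $p^{2n+1}\mid p^n\ei(E_n)$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm: main}]
If $b=1$ or $p^a=2$, then $P$ is elementary abelian and $a=b=c=1$. This case is
realized by $\Z/p$. Otherwise $b\ge2$ and $q\mid p^a$, and we take
$$
P=\Z/p^a\times E_{b-1}\times G_c .
$$
It has the required exponents by proposition~\ref{pro: basic}(c),
corollary~\ref{cor: exact} and lemma~\ref{lem: extra}.
\end{proof}

\section{The Counterexamples}

For the rest of the paper we fix
$$
k=p^N,\qquad n=2k-1,\qquad r=2k+2 .
$$
Let $\tau,\sigma:L\to\F$ be the two entries just above the diagonal, and let
$t,s$ be the elementary matrices with $\tau(t)=\sigma(s)=1$ and
$\tau(s)=\sigma(t)=0$. The commutator $z=[t,s]=tst^{-1}s^{-1}$ is central of
order $p$. The corner entry shows that $\tau\cup\sigma=0$ in $H^2(L;\F)$. Let
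$C$ be a cyclic subgroup of $L$ of order $q$.

Take the complete bipartite graph on two sets $V$ and $W$ of size $n$. We write
$v$ for a vertex in $V$, $w$ for a vertex in $W$, $u$ for a vertex of either
kind, and $\alpha=vw$ for an edge. An \emph{index} is a pair $\rho=(u,i)$ or
$\rho=(\alpha,i)$ with $0\le i\le r$. Form the direct product of one copy of
$L$ for each index and one copy of $C$ for each index of the form $(u,i)$. We
define the following elements of it. Coordinates lie in the copies of $L$
unless we say otherwise, and those not mentioned are trivial.
\begin{itemize}
\item $X_{u,i}$, for $0\le i\le r$, has $s$ at $(u,i)$. For each edge $\alpha$
containing $u$ it has $s$ at $(\alpha,i)$ if $u\in V$, and $s^{-1}$ there if
$u\in W$. It also has a fixed generator of $C$ in the copy of $C$ at $(u,i)$.
\item $T_{u,i}$, for $1\le i\le r$, has $t$ at $(u,0)$ and $t^{-1}$ at $(u,i)$.
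\item $T_\alpha$, for $\alpha=vw$, has $t$ at $(v,0)$, at $(w,0)$, and at
$(\alpha,i)$ for every $i$.
\item $z_u$ has $z$ at $(u,0)$.
\end{itemize}
Let $G$ be the group generated by all the $X$'s and $T$'s. It is a subgroup of
a direct power of $L$. Comparing coordinates gives the following relations.

\begin{lem}
The $X$'s commute with one another, as do the $T$'s. Moreover:
\begin{enumerate}
\item[(a)] $T_{u,i}$ commutes with every $X$ other than $X_{u,0}$ and
$X_{u,i}$, and $[T_{u,i},X_{u,0}]=z_u$.
\item[(b)] For $\alpha=vw$, the element $T_\alpha$ commutes with $X_{u,i}$ if
$u\notin\alpha$, and with $X_{v,i}X_{w,i}$ if $i\ge1$. Also
$[T_\alpha,X_{v,0}X_{w,0}]=z_vz_w$.
\end{enumerate}
\label{lem: relations}
\end{lem}

Let $C_*(G)$ be the normalized bar complex. Chains which lie in two commuting
subgroups can be multiplied by the shuffle product. This product is associative
and graded commutative and obeys the Leibniz rule (see \cite[V.5]{Brown}). In
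the abelian group $\langle z_u,X_{u,1},\dots,X_{u,r}\rangle\cong\Z/p\times C^r$
put
$$
a_u=[z_u][X_{u,1}]\cdots[X_{u,r}],\qquad
b_u=\Big(\sum_{j=1}^{p-1}[z_u^j\,|\,z_u]\Big)[X_{u,1}]\cdots[X_{u,r}] .
$$
Then $\partial a_u=0$ and $\partial b_u=pa_u$, and $b_u$ has even degree $r+2$.
For $S\subseteq V$ let $b_S=\prod_{v\in S}b_v$. This is a cycle mod $p$. The
next two sections prove the following two statements.

\begin{pro}
There is a chain $\Omega\in C_{k(r+2)}(G)\otimes\Z_{(p)}$ with
$$
\Omega\equiv\sum_{S\subseteq V,\ |S|=k}b_S \pmod p
\qquad\text{and}\qquad
\partial\Omega\equiv 0\pmod{pk}.
$$
\label{pro: cycle}
\end{pro}

\begin{pro}
There is an integral cocycle $y$ on $G$ of degree $k(r+2)$ such that, for
$|S|=k$, the value $y(b_S)$ mod $p$ is nonzero and independent of $S$.
\label{pro: cocycle}
\end{pro}

\begin{proof}[Proof of theorem~\ref{thm: example}]
The number of sets $S$ is $\binom{2k-1}{k}$, which is prime to $p$ because $k$
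is a power of $p$. So $y(\Omega)$ is a unit of $\Z_{(p)}$. If $\ell y$ is the
coboundary of an integral cochain $y'$, then
$\ell y(\Omega)=\pm y'(\partial\Omega)$ is divisible by $pk$. Thus $pk=p^{N+1}$
divides the order of the class of $y$, and its degree is $k(r+2)=2k(k+2)$.
\end{proof}

The model for this argument is H.~Cartan's calculation of the homology of
Eilenberg--Mac~Lane spaces \cite{Cartan}, in which the $k$-th divided power of
a class of order $p$ has order $pk$. The cochains of a finite group have no
divided powers. As a substitute we spread a class over a graph, and multiply
$k$ pieces of it which lie far apart. The pieces are arranged as in the
discretized configuration spaces of A.~Abrams \cite{Abrams}.

\section{The Cycle}

For an edge $\alpha$, let $H_\alpha$ be the subgroup generated by $T_\alpha$
and all the $T_{u,i}$ and $X_{u,i}$ with $u\in\alpha$. It contains $z_u$ for
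$u\in\alpha$. By lemma~\ref{lem: relations}, $H_\alpha$ and $H_{\alpha'}$
commute when $\alpha$ and $\alpha'$ have no common vertex.

\begin{lem}
For $\alpha=vw$, the cycle $a_v+a_w$ is a boundary in $C_*(H_\alpha)$.
\end{lem}
\begin{proof}
Suppose that $g_1,\dots,g_r\in H_\alpha$ commute with one another and with two
further elements of $H_\alpha$, whose commutator is $g$. Then $[g]$ is a
boundary in the group generated by those two elements, so
$[g][g_1]\cdots[g_r]$ is a boundary in $H_\alpha$.

By lemma~\ref{lem: relations}(b) this applies to $g=z_vz_w$ and
$g_i=X_{v,i}X_{w,i}$. Expanding in the homology of the abelian group generated
by $z_v$, $z_w$ and the $X$'s of $H_\alpha$, we find that
$$
\sum_{u,u_1,\dots,u_r\in\{v,w\}}[z_u][X_{u_1,1}]\cdots[X_{u_r,r}]
$$
is a boundary. Consider a term in which $u_i\ne u$ for some $i$. By
lemma~\ref{lem: relations}(a), $z_u$ is the commutator of $T_{u,i}$ and
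$X_{u,0}$, and both commute with every $X_{u_j,j}$. So that term is a boundary
too. The two terms left are $a_v$ and $a_w$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{pro: cycle}]
For each $\alpha=vw$ choose $h_\alpha\in C_{r+2}(H_\alpha)$ with
$\partial h_\alpha=-a_v-a_w$, and put $b_\alpha=b_v+ph_\alpha$. Then
$\partial b_\alpha=-pa_w$. A \emph{matching} is a set $\Gamma$ of pairwise
disjoint edges. For a matching, the products
$b_\Gamma=\prod_{\alpha\in\Gamma}b_\alpha$ and
$h_\Gamma=\prod_{\alpha\in\Gamma}h_\alpha$ are defined, and the order of the
factors does not matter since they have even degree. Write
$(n)_j=n(n-1)\cdots(n-j+1)$, and set
$$
\Omega=\frac{1}{(n)_k}\sum_{|\Gamma|=k}b_\Gamma .
$$
For $1\le i\le k$, the numbers $2k-i$ and $i$ have the same $p$-adic valuation.
So for $1\le j\le k$,
\begin{equation}
\nu_p\big((n)_j\big)=\nu_p(j!)\le j-1 .
\label{eq: valuation}
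\end{equation}

Expand each $b_\alpha$ as $b_v+ph_\alpha$. The terms of $\Omega$ then have the
form $b_Sh_\Gamma$, where $\Gamma$ is a matching of $j$ edges and $S$ consists
of $k-j$ vertices of $V$ not covered by $\Gamma$. Such a term occurs once for
each way of matching $S$ into the rest of $W$, that is $(n)_k/(n)_j$ times. So
its coefficient is $p^j/(n)_j$. This is $1$ for $j=0$, and is divisible by $p$
for $j\ge1$ by (\ref{eq: valuation}). This proves that $\Omega$ is $p$-integral
and satisfies the first congruence.

A matching of $k-1$ edges leaves exactly $k$ vertices of $V$ uncovered. Hence
$$
\partial\Omega=-\frac{pk}{(n)_k}\sum_{|\Gamma|=k-1}\ \sum_{w}a_wb_\Gamma ,
$$
where $w$ runs over the vertices of $W$ not covered by $\Gamma$. Expanding
again, a term $a_wb_Sh_\Gamma$ with $|\Gamma|=j$ and $|S|=k-1-j$ occurs
$(n)_k/(n)_{j+1}$ times. Its coefficient is therefore $-pk\cdot p^j/(n)_{j+1}$,
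which is divisible by $pk$ by (\ref{eq: valuation}).
\end{proof}

\section{The Cocycle}

Let $\pi_\rho:G\to L$ be the projection at the index $\rho$. We call the
following homomorphisms $G\to\F$ the \emph{variables}:
$$
x_{u,i}=\sigma\pi_{(u,i)}\ \ (0\le i\le r),\qquad
f_{u,i}=\tau\pi_{(u,i)}\ \ (1\le i\le r),\qquad
f_\alpha=\tau\pi_{(\alpha,0)} .
$$
Checking on generators, we see that $x_{u,i}$ factors through the copy of $C$
at $(u,i)$. We also see that $\tau\pi_\rho=F_\rho$ and $\sigma\pi_\rho=Y_\rho$,
where $F_\rho$ and $Y_\rho$ are these integer combinations of the variables:
$$
\begin{array}{l|l|l}
\rho & F_\rho & Y_\rho\\ \hline
(u,i),\ i\ge1 & f_{u,i} & x_{u,i}\\
(u,0) & \sum_{\alpha\ni u}f_\alpha-\sum_{i\ge1}f_{u,i} & x_{u,0}\\
(\alpha,i),\ \alpha=vw & f_\alpha & x_{v,i}-x_{w,i}
\end{array}
$$
In particular $F_\rho\cup Y_\rho=0$. A \emph{block} is a product
$D=x_{u,2l-1}x_{u,2l}$ with $1\le l\le r/2$.

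The cup product of cochains is not commutative, so we postpone the use of a
diagonal map until the end. Let $B$ be the normalized bar resolution of $\Z$
over $\Z G$. For a nonempty finite set $J$ and a graded commutative
differential algebra $\Lambda$, put
$$
A(J;\Lambda)=\Hom_G(B^{\otimes J},\Z)\otimes\Lambda .
$$
We write $A(j;\Lambda)$ when $J=\{1,\dots,j\}$. The tensor product of cochains
gives chain maps
$$
A(J;\Lambda)\otimes A(J';\Lambda)\to A(J\sqcup J';\Lambda),
$$
which are strictly associative and graded commutative, and which induce the cup
product. Let $M$ be the exterior algebra over $\Z$ on a generator $\varepsilon$
of degree $-1$, with $d\varepsilon=p$. It is quasi-isomorphic to $\F$, so
$A(J;M)$ computes $H^*(G;\F)$. In a cocycle of $A(J;M)$, the coefficient of
$\varepsilon$ is an integral cocycle which represents the Bockstein, up to a
sign depending only on the degree.

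We now choose three kinds of cochains.

First, we represent each variable by a cocycle in $A(1;M)$ which is pulled back
from $\Z/p$ along that variable. We denote it by the same letter, and read
$F_\rho$ and $Y_\rho$ as the corresponding combinations of cocycles.

Second, for each index $\rho$ we choose $\zeta_\rho\in A(2;M)$ of degree $1$
with
$$
d\zeta_\rho=F_\rho Y_\rho .
$$
The variables and $\pi_\rho$ all factor through the quotient of $G$ by the
central elements $z_v$ with $(v,0)\ne\rho$. So we may, and do, take
$\zeta_\rho$ to be inflated from this quotient.

Third, for each block $D$ we choose $\kappa_D\in A(4;M\otimes M)$ of degree $3$
with
$$
d\kappa_D=D'D'' .
$$
Here $D'$ and $D''$ are copies of $D$ with coefficients in the first and the
second factor $M$. To see that this is possible, work in the quotient
$C\times C$ through which the two variables of $D$ factor. The complex
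$M\otimes M$ is quasi-isomorphic to $\F\otimes M=\F\oplus\F\varepsilon$, and
the class of $D'D''$ has components $D\cup D$ and $\pm D\cup\beta D$, where
$\beta$ is the Bockstein. Both vanish, because classes in $H^1(C;\F)$ have
square zero. (This is why $C$ has order $4$ when $p=2$.) We take $\kappa_D$ to
be inflated from $C\times C$.

Next we record the products of these cochains formally. Let $\mathcal F$ be the
exterior algebra over $\Z$ on symbols
$$
x_{u,i}^j,\ f_{u,i}^j,\ f_\alpha^j,\ \zeta_\rho^j\quad\text{of degree }1,
\qquad \kappa_D^{jj'}\quad\text{of degree }3 ,
$$
where the superscripts $j\ne j'$ are labels in $\{1,\dots,k\}$. Its
differential is zero on the variables, and
$$
d\zeta_\rho^j=F_\rho^jY_\rho^j,\qquad d\kappa_D^{jj'}=D^jD^{j'} .
$$
The symmetric group $\Sigma_k$ acts by permuting the labels. From now on let
$$
J=\{1,\dots,k\}\times\{*,0,1,\dots,r\},\qquad R=M^{\otimes k} .
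$$
We say that each $f^j$ \emph{occupies} the position $(j,*)\in J$, and that
$x_{u,i}^j$ occupies $(j,i)$. A symbol $\zeta$ or $\kappa$ occupies the two or
four positions occupied by the terms of its differential. The monomials which
occupy every position exactly once span a subcomplex $\mathcal F_1$. Replace
each symbol by its cochain, placed at the positions it occupies, and let the
label $j$ select the $j$-th factor $M$ of $R$. This gives a
$\Sigma_k$-equivariant chain map
$$
\Phi:\mathcal F_1\to A(J;R).
$$

Suppressing a common label, we call the following monomials \emph{words}:
\begin{align*}
m_{u,i}&=f_{u,i}\,x_{u,0}\cdots x_{u,r} && (1\le i\le r),\\
m_{\alpha,i}&=f_\alpha\,x_{w,0}\cdots x_{w,i-1}\,x_{v,i}\cdots x_{v,r}
 && (0\le i\le r+1),\\
c_{u,i}&=(-1)^i\zeta_{(u,i)}\,x_{u,0}\cdots x_{u,i-1}\,x_{u,i+1}\cdots x_{u,r}
 && (0\le i\le r),\\
c_{\alpha,i}&=(-1)^i\zeta_{(\alpha,i)}\,x_{w,0}\cdots x_{w,i-1}\,
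 x_{v,i+1}\cdots x_{v,r} && (0\le i\le r).
\end{align*}
Here $\alpha=vw$. The $m$'s are cocycles of degree $r+2$. The $c$'s have degree
$r+1$, and
\begin{align*}
dc_{u,i}&=m_{u,i}\quad(i\ge1), &
dc_{v,0}&=\sum_{\alpha\ni v}m_{\alpha,0}-\sum_{i\ge1}m_{v,i},\\
dc_{\alpha,i}&=m_{\alpha,i}-m_{\alpha,i+1}, &
dc_{w,0}&=\sum_{\alpha\ni w}m_{\alpha,r+1}-\sum_{i\ge1}m_{w,i}.
\end{align*}
It follows that
$$
c=\sum_{v,i}c_{v,i}-\sum_{w,i}c_{w,i}-\sum_{\alpha,i}c_{\alpha,i}
$$
satisfies $dc=0$. The class $y$ will play the part of the $k$-th divided power
of the Bockstein of $c$.

Say that a word \emph{contains} a block if both variables of the block are
among its factors. Two facts can be read off from the lists above. Every word
contains at least $r/2-1=k$ blocks. Also, a word which occurs in the
differential of another contains all the blocks of the other.

We identify a $k$-tuple of words $(\omega_1,\dots,\omega_k)$ with the monomial
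$\omega_1^1\cdots\omega_k^k\in\mathcal F_1$. Call it \emph{crowded} if there
are at least $k$ blocks each of which is contained in two or more of its
entries. A crowded tuple may be \emph{modified} as follows. Choose a set of
blocks, possibly empty. For each chosen block $D$, choose an ordered pair
$j\ne j'$ such that $\omega_j$ and $\omega_{j'}$ contain $D$, and replace
$D^jD^{j'}$ by $\kappa_D^{jj'}$. The resulting monomial determines the tuple
and the choices made.

Let $\mathcal K$ be the span of all modifications of crowded tuples, and let
$\widetilde{\mathcal T}$ be the span of $\mathcal K$ and all tuples. The
differential either undoes a replacement, or changes one entry into words which
contain all its blocks. So $\mathcal K\subset\widetilde{\mathcal T}$ are
subcomplexes of $\mathcal F_1$, and they are $\Sigma_k$-invariant. The quotient
$\mathcal T=\widetilde{\mathcal T}/\mathcal K$ has the uncrowded tuples as a
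basis, and lies in degrees $k(r+1)$ to $k(r+2)$. A tuple with two equal entries
is crowded, so $\mathcal T$ is a complex of free $\Z\Sigma_k$-modules.

\begin{lem}
The projection $\widetilde{\mathcal T}\to\mathcal T$ has a section $\chi$ which
is a $\Sigma_k$-equivariant chain map.
\end{lem}
\begin{proof}
Filter $\mathcal K$ by the number of symbols $\zeta$. The associated graded
complex has one summand for each crowded tuple. That summand is a tensor
product, shifted by the degree of the tuple, with one factor for each block
contained in two or more entries. The factor is a complex $\Z^\ell\to\Z$ in
degrees $-1$ and $0$, where $\ell$ is the number of available ordered pairs.
This map is onto, so the factor has free cohomology concentrated in degree
$-1$. There are at least $k$ factors, and the tuple has degree at most
$k(r+2)$. Hence
$$
H^i(\mathcal K)=0\qquad\text{for } i>k(r+1).
$$
We now define $\chi$ on a $\Z\Sigma_k$-basis of $\mathcal T$ by descending
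induction on the degree. Lift a basis element $g$ to
$\tilde g\in\widetilde{\mathcal T}$. Then $d\tilde g-\chi(dg)$ is a cocycle of
$\mathcal K$ of degree greater than $k(r+1)$. So it equals $dg'$ for some
$g'\in\mathcal K$, and we put $\chi(g)=\tilde g-g'$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{pro: cocycle}]
The complex $R^\vee=\Hom(R,\Z)$ lies in degrees $0$ to $k$. Its top degree is
spanned by the cocycle $\lambda$ which takes the coefficient of
$\varepsilon\otimes\dots\otimes\varepsilon$. Put
$\mathcal S=\mathcal T\otimes R^\vee$, a bounded complex of free
$\Z\Sigma_k$-modules. Applying $\Phi\chi$ and then pairing $R$ with $R^\vee$
gives an equivariant chain map
$$
\Psi:\mathcal S\to\Hom_G(B^{\otimes J},\Z).
$$
The degree $r+1$ of $c$ is odd, so $\Sigma_k$ acts by the sign on both
$c^1\cdots c^k$ and $\lambda$. Thus $c^1\cdots c^k\otimes\lambda$ defines an
invariant cocycle of $\mathcal S$ of degree $k(r+2)$. Since $\mathcal S$ is
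free, the norm map identifies the coinvariants $\mathcal S_{\Sigma_k}$ with the
invariants. We obtain a cocycle $\gamma\in\mathcal S_{\Sigma_k}$, which is the
sum of one term of $c^1\cdots c^k\otimes\lambda$ from each orbit of uncrowded
tuples.

Let $\mathcal W$ be a free resolution of $\Z$ over $\Z\Sigma_k$, placed in
cohomological degrees $\le0$. By acyclic models, as in the construction of the
Steenrod operations (see \cite[\S7]{May}), there is a
$(\Sigma_k\times G)$-equivariant chain map
$\Delta:\mathcal W\otimes B\to B^{\otimes J}$ over the identity of $\Z$ which
is natural in $G$. It gives a chain map
$$
\Theta:\mathcal W\otimes_{\Sigma_k}\mathcal S\to\Hom_G(B,\Z),\qquad
\Theta(\eta\otimes g)=\pm\Psi(g)\circ\Delta(\eta\otimes -),
$$
with the usual Koszul signs. The augmentation
$\mathcal W\otimes_{\Sigma_k}\mathcal S\to\mathcal S_{\Sigma_k}$ is a
surjective quasi-isomorphism, again because $\mathcal S$ is free. So $\gamma$
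lifts to a cocycle $\tilde\gamma$, and we define $y=\Theta(\tilde\gamma)$.

It remains to evaluate $y$ on $b_S$, where $S=\{v_1,\dots,v_k\}$. By
construction $y$ is a sum of cochains, each made from an element
$\eta\in\mathcal W$, a monomial of $\widetilde{\mathcal T}$ and an element of
$R^\vee$. Suppose that for some $v\in S$ the monomial involves no symbol
$\zeta_{(v,0)}^j$. By our choices and the naturality of $\Delta$, the cochain
is then inflated from $G/\langle z_v\rangle$. It vanishes on $b_S$, because
every bar symbol in $b_S$ has an entry in $\langle z_v\rangle$.

The only monomials left are the orderings of the tuple
$g_S=(c_{v_1,0},\dots,c_{v_k,0})$. These are uncrowded, since their entries
have no variable in common. As $\chi$ changes a tuple only by an element of
$\mathcal K$, they come only from the terms of $\tilde\gamma$ which involve the
orbit of $g_S$. The degree of $g_S$ is $k(r+1)$, so in such a term $\eta$ has
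degree $0$ and the element of $R^\vee$ is a multiple of $\lambda$. These terms
therefore add up to $\eta\otimes g_S\otimes\lambda$ for a single $\eta$ of
degree $0$. Since $\tilde\gamma$ lifts $\gamma$, this $\eta$ has augmentation
$1$, so $\Delta(\eta\otimes-)$ is a diagonal approximation.

The chain $b_S$ lies in the abelian subgroup
$$
U=\langle z_v,X_{v,i}: v\in V,\ 1\le i\le r\rangle\cong(\Z/p\times C^r)^n .
$$
Every variable $f$ is zero on $U$, and hence so is its cocycle, as our cochains
are normalized. So $\zeta_{(v,0)}$ restricts to a cocycle on $U$, whose class
is a homomorphism $\theta_v:U\to\F$. We conclude that
\begin{equation}
y(b_S)\equiv\pm\Big\langle\prod_{v\in S}\beta(\theta_vx_{v,1}\cdots x_{v,r}),
\ b_S\Big\rangle\pmod p .
\label{eq: value}
\end{equation}
Here and below, the signs do not depend on $S$ or on $v$.

Under the Alexander--Whitney map and the reduction $M\to\F$, the cochain
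$\zeta_{(v,0)}$ becomes a function $\zeta:G\to\F$ which extends $\theta_v$ and
satisfies
$$
\zeta(g)+\zeta(h)-\zeta(gh)=\pm F_{(v,0)}(g)\,x_{v,0}(h).
$$
Take $g=T_{v,1}$ and $h=X_{v,0}$. Then $\zeta(gh)-\zeta(hg)=\pm1$. On the other
hand $gh=z_vhg$, so $\zeta(gh)=\zeta(z_v)+\zeta(hg)$. Thus $\theta_v(z_v)=\pm1$.
By the choice of $\zeta_{(v,0)}$, we also have $\theta_v(z_{v'})=0$ for
$v'\ne v$. So $\theta_v=\pm z_v^*+\theta_v'$, where $z_v^*$ is the coordinate
of $U$ dual to $z_v$, and $\theta_v'$ vanishes on all the $z_{v'}$.

Expand the product in (\ref{eq: value}) accordingly. A term which involves
$\theta_v'$ is inflated from $U/\langle z_v\rangle$, and so vanishes on $b_S$.
The one remaining term is a cross product, and it gives
$$
y(b_S)\equiv\pm\prod_{v\in S}\langle\beta(z_v^*x_{v,1}\cdots x_{v,r}),b_v\rangle
\equiv\pm\prod_{v\in S}\langle z_v^*x_{v,1}\cdots x_{v,r},a_v\rangle
\equiv\pm1\pmod p ,
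$$
where we have used $\partial b_v=pa_v$.
\end{proof}

Theorems \ref{thm: example} and \ref{thm: main} are now proved, and only the
corollary is left.

\begin{proof}[Proof of corollary~\ref{cor: powers}]
If $K$ is abelian, then so is $P$, and $e(P)=\exp(P)$ divides $\exp(K)$.
Otherwise $K$ has a minimal nonabelian subgroup. This is generated by two
elements $t_0,s_0$ whose commutator has order $p$ and commutes with both. Let
$g\in K$ have order $\exp(K)$, and let $\tilde L\le K^3$ be generated by
$\tilde t=(t_0,g,1)$ and $\tilde s=(s_0,1,g)$. Each element of $\tilde L$ is
uniquely of the form $\tilde t^{\,i}\tilde s^{\,j}[\tilde t,\tilde s]^l$, with
$i,j$ taken mod $\exp(K)$ and $l$ mod $p$. So $\tilde t\mapsto t$,
$\tilde s\mapsto s$ defines a homomorphism $\tilde L\to L$. Also $C$ embeds in
$K$, since $q$ divides $\exp(K)$.

Define $\tilde G$ as we defined $G$, with $\tilde L$ in place of $L$. It is a
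subgroup of a direct power of $K$, and it maps onto $G$.
Lemma~\ref{lem: relations} and proposition~\ref{pro: cycle} used only that
$[t,s]$ is central of order $p$, so they hold for $\tilde G$. The chains $b_S$
of $\tilde G$ map to those of $G$. As in the proof of
theorem~\ref{thm: example}, the inflation of $y$ to $\tilde G$ therefore has
order divisible by $p^{N+1}$, and $N$ was arbitrary.
\end{proof}

\end{document}
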